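\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Global regularity and uniqueness for a diffuse interface model\\
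of multispecies tumor growth in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional tumor growth system for which Dai, Feireisl, Rocca, Schimperna and Schonbek constructed weak solutions. It couples a Cahn--Hilliard equation with singular potential, Darcy's law with a mass source, a transport equation with an inflow condition, and an elliptic equation for the nutrient. We prove that every weak solution is strong at all positive times, whatever the size of the data. We also prove uniqueness. For the logarithmic potential it holds for every initial phase field in $H^2$ satisfying the Neumann condition, and the initial fraction of proliferating cells need only be measurable. The same arguments give global strong solutions, for large data, of the three-dimensional Cahn--Hilliard--Hele--Shaw system with singular potential in its usual normalization.
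\end{abstract}

{\bf Key words:} tumor growth, Cahn--Hilliard equation, Darcy law, singular potential, global strong solutions, uniqueness, inflow boundary condition.
\vskip3mm
\noindent{\bf AMS (MOS) Subject Classification:} 35A02, 35B65, 35D35, 35K35, 35Q35, 35Q92.

\section{Introduction}

Diffuse interface models treat a tumor and the surrounding tissue as a mixture whose components meet in thin layers. A model of this kind with several cell species was proposed in \cite{cwsl}. Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{dfrss} proved that a version of it has a weak solution in three space dimensions. Here we ask whether such solutions are regular, and whether they are determined by their data. The unknowns are:
\begin{itemize}
\item $\Phi$ and $P$, the volume fractions of all tumor cells and of the proliferating ones;
\item $\mu$, the chemical potential, and $n$, the nutrient concentration;
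\item $\vu$ and $\Pi$, the velocity of the tissue and the pressure.
\end{itemize}
In $(0,T)\times\Omega$, where $\Omega\subset\RR^3$ is a bounded smooth domain, they solve
\begin{gather}
\partial_t\Phi+\Div(\vu\Phi)-\Delta\mu=\Phi S,\qquad \mu=-\Delta\Phi+\cF'(\Phi),\label{e1}\\
\vu=-\nabla\Pi+\kappa\mu\nabla\Phi,\qquad \Div\vu=S,\label{e2}\\
\partial_tP+\Div(\vu P)=GP,\label{e3}\\
-\Delta n+nP=\cV(\Phi)(n_c-n).\label{e4}
\end{gather}
The mass source, the growth rate and the vascular supply rate are
\begin{gather*}
S=nP-\lambda_3(\Phi-P),\qquad G=\Phi\big(n-\lambda_1-\lambda_2H(n_N-n)\big),\\
\cV(\Phi)=\nu_1(1-Q(\Phi))+\nu_2Q(\Phi).
\end{gather*}
With $\nu$ the outer unit normal, the boundary and initial conditions are
\begin{equation}\label{e5}
\mu=\Pi=0,\quad n=1,\quad \nabla\Phi\cdot\nu=0,\quad P\vu\cdot\nu\ge0\quad\text{on }\partial\Omega;\qquad \Phi(0)=\Phi_0,\quad P(0)=P_0.
\end{equation}
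The system of \cite{dfrss} is the case $\kappa=1$; in the notation used there, $S=S_T$ and $GP=\Phi(S_T-S_D)$. Our estimates hold for $0<\kappa<21$.

Global regularity in three dimensions has been open even for $S=0$, when \eqref{e1}--\eqref{e2} is the Cahn--Hilliard--Hele--Shaw system. For that system, strong solutions are known to exist globally in two dimensions. In three dimensions they are known to exist locally in time, or globally for data that are suitably small or close to an energy minimizer. We refer to \cite{wz} for a polynomial potential and to \cite{ggw,g} for singular ones. With a mass source, \cite{flrs} gives weak solutions of a multispecies model, and \cite{glrs} gives strong solutions of a one-species model, global in two dimensions and local in three. Large-data strong solutions in three dimensions have been obtained for a nonlocal, second order variant \cite{cfg}, and recently after adding a Forchheimer drag to Darcy's law \cite{gow}. The latter paper records the Darcy case as open. We know of no previous uniqueness result for \eqref{e1}--\eqref{e5}.

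Our regularity proof regards \eqref{e1}--\eqref{e2} as a gradient flow for a metric depending on $\Phi$. This point of view was used for variable mobilities in \cite{bb,cggg}. Since $0\le\Phi\le1$, the metrics at two different times differ at most by the factor $K=1+\kappa/4$. The subgradient inequality for the energy then shows that, roughly, the energy is H\"older continuous in time with exponent $1/(2\sqrt K-1)$. Scaling requires an exponent larger than $1/4$, which is the condition $\kappa<21$. The mechanism resembles the classical decay estimates for elliptic equations with measurable coefficients, but it acts in the time variable only.

Uniqueness presents two further difficulties. First, $\vu$ is only log-Lipschitz, and particles may leave $\Omega$ and return with $P$ reset to zero. We follow the idea of Yudovich \cite{y} in its Lagrangian form \cite{mp}; see \cite{ns} for the Euler equations with prescribed inflow and outflow regions. Here these regions are unknown, and we measure displacements against the measures of quadratic growth familiar from trace inequalities \cite{ah}. Second, $\Phi$ is not known to stay away from $0$ and $1$, so the difference of two chemical potentials is hard to control. We use its time integral instead, in the spirit of the Baiocchi transformation.

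\medskip\noindent
{\bf Plan of the paper.} Section~\ref{M} contains the hypotheses and the statements. Regularity is proved in Section~\ref{B} and uniqueness in Section~\ref{U}. Section~\ref{HS} treats the Cahn--Hilliard--Hele--Shaw system.

\section{Assumptions and main results}\label{M}

\subsection{Singular potential and initial data}\label{ass}

We keep the hypotheses of \cite{dfrss}. Thus $\cF=\cC+\cB$ with $\cB\in C^2(\RR)$, while $\cC$ is convex, lower semicontinuous, equal to $+\infty$ outside $[0,1]$, and
\[
\cC\in C^1(0,1),\qquad \cC'(0^+)=-\infty,\qquad \cC'(1^-)=+\infty.
\]
The main example is the logarithmic potential $\cC(\Phi)=\Phi\log\Phi+(1-\Phi)\log(1-\Phi)$. Further, $Q,H\in C^1(\RR)$, $H\ge0$, $\cV\ge0$, $\lambda_i\ge0$ and $0<n_c<1$. The data satisfy
\begin{equation}\label{data}
\Phi_0\in H^1(\Omega),\quad \cC(\Phi_0)\in L^1(\Omega),\quad P_0\in L^\infty(\Omega),\quad 0\le\Phi_0\le1,\quad 0\le P_0\le1.
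\end{equation}
For uniqueness we ask in addition that
\begin{equation}\label{dataU}
\begin{gathered}
\Phi_0\in H^2(\Omega),\quad \nabla\Phi_0\cdot\nu=0,\quad\text{and either}\quad \cC'(\Phi_0)\in L^2(\Omega)\\
\text{or}\quad \cC\in C^{0,\varkappa}([0,1])\ \text{ for all }\varkappa<1.
\end{gathered}
\end{equation}
The logarithmic potential satisfies the last alternative. In that case $\Phi_0$ may equal $0$ or $1$ on open sets.

\subsection{Main results}

As in \cite{dfrss}, a \emph{weak solution} is defined by two requirements.
\begin{itemize}
\item[\bf(i)] The functions $\Phi,P,n$ take values in $[0,1]$, and
\begin{gather*}
\Phi\in C([0,T];H^1(\Omega))\cap L^2(0,T;W^{2,6}(\Omega)),\qquad \cC(\Phi)\in L^\infty(0,T;L^1(\Omega)),\\
\mu,\Pi\in L^2(0,T;H^1_0(\Omega)),\qquad \vu\in L^2((0,T)\times\Omega),\qquad n\in L^2(0,T;H^2(\Omega)).
\end{gather*}
\item[\bf(ii)] The first equation in \eqref{e1} holds in distributions, with $\Phi(0)=\Phi_0$. The second one, \eqref{e2} and \eqref{e4} hold almost everywhere, with $\nabla\Phi\cdot\nu=0$ and $n=1$ on $\partial\Omega$. Finally,
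\begin{equation}\label{wf}
\int_0^T\!\!\int_\Omega P\,(\partial_t\zeta+\vu\cdot\nabla\zeta+G\zeta)\dd x\dd t\ge-\int_\Omega P_0\,\zeta(0)\dd x
\end{equation}
for all $\zeta\in C_c^\infty([0,T)\times\overline\Omega)$ with $\zeta\ge0$ on $\partial\Omega$.
\end{itemize}
The main theorem of \cite{dfrss} states that, for $\kappa=1$ and under the above hypotheses without \eqref{dataU}, a weak solution exists on every interval $(0,T)$. We prove the following.

\begin{Theorem}[Regularity]\label{Treg}
Let $0<\kappa<21$ and assume \eqref{data}. Then every weak solution satisfies, for every $\tau\in(0,T)$,
\begin{equation}\label{strong}
\begin{gathered}
\Phi\in L^\infty(\tau,T;W^{2,6}(\Omega))\cap H^1(\tau,T;H^1(\Omega)),\\
\mu\in L^\infty(\tau,T;H^1(\Omega))\cap L^2(\tau,T;H^3(\Omega)),\\
\vu\in L^\infty(\tau,T;H^1(\Omega))\cap L^2(\tau,T;W^{1,p}(\Omega))\quad\text{for all }p<\infty,\\
\Pi\in L^\infty(\tau,T;H^2(\Omega)).
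\end{gathered}
\end{equation}
If $\Phi_0\in H^2(\Omega)$, $\nabla\Phi_0\cdot\nu=0$ and $-\Delta\Phi_0+\cF'(\Phi_0)\in H^1_0(\Omega)$, one can take $\tau=0$.
\end{Theorem}

\begin{Theorem}[Uniqueness]\label{Tuniq}
Let $0<\kappa<21$. Under \eqref{data} and \eqref{dataU} there is at most one weak solution. Under \eqref{data} alone, two weak solutions whose components $(\Phi,P)$ agree at some time $t_0>0$ coincide on $[t_0,T]$.
\end{Theorem}

\begin{Corollary}
For all data satisfying \eqref{data} and \eqref{dataU}, the system of \cite{dfrss} has exactly one weak solution, which is global in time and satisfies \eqref{strong}.
\end{Corollary}

\begin{Remark}
Two questions are not settled here. If $\Phi_0$ is only in $H^1(\Omega)$, we do not exclude that two solutions separate at the initial instant. We also do not know whether a restriction on $\kappa$ is necessary.
\end{Remark}

\section{A priori bounds}\label{B}

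In this section we fix an arbitrary weak solution. All estimates are proved for it directly, without approximation.

\subsection{Notation and elliptic estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. Constants denoted by $c$ or implied by $\ls$ may depend on the data and on the solutions considered. Let $V=H^1_0(\Omega)$, let $\cN$ be the inverse of $-\Delta$ with Dirichlet conditions, and let $\|f\|_{-1}=\|\nabla\cN f\|$. Interpolating $\|\cN z\|_{H^2}$ between $H^1$ and $H^3$ gives
\begin{equation}\label{int}
\|z\|^2\ls\|z\|_{-1}\|z\|_{H^1}\qquad\text{for }z\in H^1(\Omega).
\end{equation}
The operator $\PP\vw=\vw+\nabla\cN\Div\vw$ is the orthogonal projection onto solenoidal fields, with kernel $\nabla V$. It is bounded on $L^p$ and $W^{1,p}$ for $1<p<\infty$.

By \eqref{wf}, equation \eqref{e3} holds in $L^2(0,T;V')$. Hence $P(t)$ is defined for every $t$, is weakly continuous in $L^2(\Omega)$, and
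\begin{equation}\label{Pt}
\|P(s)-P(t)\|_{-1}\ls\int_t^s(1+\|\vu\|)\dd r.
\end{equation}
We define $n(t)$ by \eqref{e4}, and then $S(t)$, for every $t$. We have $0\le n\le1$ and $\|n(t)\|_{W^{2,6}}\ls1$. For two states $(\Phi_i,P_i)$, with $\delta$ denoting the first minus the second,
\begin{equation}\label{dn}
\begin{gathered}
-\Delta\delta n+(P_1+\cV(\Phi_1))\delta n=-n_2\,\delta P+(n_c-n_2)\,\delta\cV(\Phi),\\
\delta S=(n_1+\lambda_3)\delta P+P_2\,\delta n-\lambda_3\,\delta\Phi.
\end{gathered}
\end{equation}
Testing the first equation by $\delta n\in V$, we get
\begin{equation}\label{dS}
\|\delta S\|_{-1}\ls\|\delta P\|_{-1}+\|\delta\Phi\|.
\end{equation}

Call $t\in[0,T]$ \emph{good} if $\Phi(t)\in H^2(\Omega)$, $\nabla\Phi(t)\cdot\nu=0$, and $\mu(t)=-\Delta\Phi(t)+\cF'(\Phi(t))$ belongs to $V$. Almost every time is good. Put $M=1+\|\nabla\mu\|$. At a good time, test $-\Delta\Phi+\cC'(\Phi)=\mu-\cB'(\Phi)$ by $-\Delta\Phi$ and by odd powers of the Yosida approximations of $\cC'(\Phi)$. This gives the standard bounds (cf.\ \cite{dfrss,ggw})
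\begin{equation}\label{ell}
\|\Phi\|_{H^2}^2+\|\Phi\|_{W^{2,6}}\ls M,\qquad \|\cC'(\Phi)\|_\infty\ls1+\|\mu\|_\infty.
\end{equation}
By interpolation, $\|\nabla\Phi\|_\infty+\|\Phi\|_{W^{2,3}}\ls M^{3/4}$, so that
\begin{equation}\label{mult}
\|z\nabla\Phi\|_{H^1}\ls M^{3/4}\|z\|_{H^1}.
\end{equation}
Set $\psi=\Phi-\frac12$, so that $|\psi|\le\frac12$. Since $\Pi$ and $\mu\psi$ belong to $V$, Darcy's law reads
\begin{equation}\label{darcy}
\vu=\vu^K+\vu^S,\qquad \vu^K=\kappa\PP(\mu\nabla\Phi)=-\kappa\PP(\psi\nabla\mu),\qquad \vu^S=-\nabla\cN S.
\end{equation}
The field $\vu^S$ is bounded in every $W^{1,p}$, $p<\infty$, and is log-Lipschitz, uniformly in time. Consequently
\begin{equation}\label{ub}
\|\vu\|\ls M,\qquad \|\vu\|_{H^1}\ls M^{7/4},\qquad \|\vu\cdot\nabla\Phi\|_{H^1}\ls M^{5/2}.
\end{equation}
We also use the div--curl estimate of \cite{as}: if $\vw\times\nu=0$ on $\partial\Omega$, then
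\[
\|\vw\|_{W^{2,6}}\ls\|\vw\|_6+\|\Div\vw\|_{W^{1,6}}+\|\curl\vw\|_{W^{1,6}},
\]
and $\vw\in W^{2,6}$ whenever the right hand side is finite. For $z\in V\cap H^3$, the field $\PP(z\nabla\Phi)$ is solenoidal, has zero tangential trace, and has curl $\nabla z\times\nabla\Phi$. Hence
\begin{equation}\label{dc}
\|\PP(z\nabla\Phi)\|_{W^{2,6}}\ls M\|z\|_{H^3}.
\end{equation}

\subsection{The basic inequalities}

The first equation in \eqref{e1} is $\partial_t\Phi+\vu\cdot\nabla\Phi=\Delta\mu$. By \eqref{darcy} it can be written as
\[
\langle\partial_t\Phi,z\rangle=-A_t(\mu,z)+\langle f_t,z\rangle\qquad(z\in V),
\]
where, with $\psi$ and $S$ evaluated at time $t$,
\begin{align*}
A_t(w,z)&=(\nabla w,\nabla z)+\kappa\big(\PP(\psi\nabla w),\PP(\psi\nabla z)\big),\\
\langle f_t,z\rangle&=(\psi S,z)-(\psi\nabla\cN S,\nabla z).
\end{align*}
We have $\|f_t\|_{-1}\ls1$ and
\[
\|\nabla z\|^2\le A_t(z,z)\le K\|\nabla z\|^2,\qquad K=1+\frac\kappa4<\frac{25}4.
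\]
To absorb $f_t$, let $\tilde A_t$ be the symmetric bilinear form on $\RR\times V$ with quadratic form
\[
(\sigma,z)\mapsto A_t(z,z)-2\sigma\langle f_t,z\rangle+c_0\sigma^2.
\]
Given $\epsilon\in(0,1)$, for large $c_0$ this lies between $1-\epsilon$ and $K+\epsilon$ times $\|\nabla z\|^2+c_0\sigma^2$. Write $\tilde z=(1,z)$ and
\[
J_t(z)=\tilde A_t(\tilde z,\tilde z),\qquad D(t)=J_t(\mu(t)).
\]
We fix $c_0$ so that $\tilde A_t$ is positive definite and, for some $K_1<25/4$,
\begin{equation}\label{comp}
J_r(z)\le K_1J_t(z)\qquad\text{for all }r,t\in[0,T],\ z\in V.
\end{equation}
Then $D\in L^1(0,T)$ is comparable to $M^2$, and $\|\partial_t\Phi\|_{-1}^2\ls D$.

\begin{Lemma}\label{Lkey}
Let $t$ be good, $t+h\le T$, and $\varphi=\Phi(t+h)-\Phi(t)$. Then
\begin{gather}
(1-ch)\int_t^{t+h}D\dd r\le\int_t^{t+h}D(r)^{1/2}J_r(\mu(t))^{1/2}\dd r,\label{key1}\\
(1-ch)\int_t^{t+h}D\dd r+\frac12\|\varphi\|_{H^1}^2+\int_t^{t+h}\|\nabla(\mu(r)-\mu(t))\|^2\dd r\le\int_t^{t+h}J_r(\mu(t))\dd r.\label{key2}
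\end{gather}
\end{Lemma}

\begin{proof}
Let $E(\Phi)=\int_\Omega\big(\frac12|\nabla\Phi|^2+\cF(\Phi)\big)\dd x$. By the convexity of $\cC$ and \eqref{int}, for every $z\in H^1(\Omega)$,
\begin{equation}\label{conv}
E(\Phi(t)+z)-E(\Phi(t))-(\mu(t),z)\ge\tfrac12\|\nabla z\|^2-c\|z\|^2\ge\tfrac14\|z\|_{H^1}^2-c\|z\|_{-1}^2.
\end{equation}
For the same reasons, $E+c\|\cdot\|_{-1}^2$ is convex and lower semicontinuous on $V'$. The chain rule for convex functionals \cite[Lemme 3.3]{br} shows that $E(\Phi(\cdot))$ is absolutely continuous on $[0,T]$, with derivative $\langle\partial_t\Phi,\mu\rangle$. Take $z=\varphi$ in \eqref{conv} and use $\|\varphi\|_{-1}^2\ls h\int_t^{t+h}D$. We obtain
\begin{align*}
\frac14\|\varphi\|_{H^1}^2-ch\int_t^{t+h}D\dd r&\le\int_t^{t+h}\langle\partial_t\Phi(r),\mu(r)-\mu(t)\rangle\dd r\\
&=\int_t^{t+h}\Big(\tilde A_r(\tilde\mu(r),\tilde\mu(t))-D(r)\Big)\dd r.
\end{align*}
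The Cauchy--Schwarz inequality gives \eqref{key1}. The identity
\[
2\tilde A_r(\tilde\mu(r),\tilde\mu(t))=D(r)+J_r(\mu(t))-A_r\big(\mu(r)-\mu(t),\mu(r)-\mu(t)\big)
\]
gives \eqref{key2}.
\end{proof}

\subsection{Estimates for the dissipation}

\begin{Proposition}\label{Pmain}
Suppose that $\int_0^tD\ls t^\beta$ for $t\in(0,T]$, where $\beta\in(2/5,1]$. Then $D(t)\ls t^{\beta-1}$ almost everywhere. Moreover, if $M\le M_0$ a.e.\ on an interval $I\subset(0,T)$, then
\begin{equation}\label{high}
\int_I\big(\|\partial_t\Phi\|_{H^1}^2+\|\mu\|_{H^3}^2\big)\dd t\ls M_0^2+|I|M_0^5,
\end{equation}
with a constant independent of $I$ and $M_0$.
\end{Proposition}

\begin{proof}
\emph{Step 1: H\"older continuity of the energy.}
Choose $k\in(\sqrt{K_1},5/2)$ so close to $5/2$ that $\alpha=1/(2k-1)$ satisfies $1/4<\alpha<\beta$. We claim that
\begin{equation}\label{morrey}
\int_{s-h}^sD\dd r\ls h^\alpha\qquad\text{for }0<h\le s\le T.
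\end{equation}
Fix $s$ and put $y_1(h)=\int_{s-h}^sD^{1/2}$ and $y_2(h)=\int_{s-h}^sD$. By \eqref{key1} and \eqref{comp}, there is $h_0>0$ independent of $s$ such that
\begin{equation}\label{ode}
y_2(h)\le kD(s-h)^{1/2}y_1(h)\qquad\text{for a.e. }h<R_0:=\min(s,h_0).
\end{equation}
Since $y_1'=D(s-h)^{1/2}$ and $y_2'=D(s-h)$, this says that $y_2'/y_2\ge y_1'/(ky_1)$. Thus $y_2y_1^{-1/k}$ is nondecreasing on $(0,R_0)$.

The hypothesis gives $y_2(R_0)\ls R_0^\beta$. Hence there is $R\in(R_0/2,R_0)$ at which \eqref{ode} holds and $D(s-R)\ls R_0^{\beta-1}$. For $h\le R$ it follows that
\[
y_2(h)y_1(h)^{-1/k}\le y_2(R)^{1-1/k}\big(kD(s-R)^{1/2}\big)^{1/k}\ls R_0^{\beta-(\beta+1)/(2k)}\ls1,
\]
because $\beta>\alpha$. As $y_1^2\le hy_2$, we get $y_2\ls(hy_2)^{1/(2k)}$, which is \eqref{morrey}. For $h>R$, \eqref{morrey} follows directly from the hypothesis.

\smallskip
\emph{Step 2: H\"older continuity of $\Phi$.}
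Let $Y=L^\infty(\Omega)\cap W^{1,3}(\Omega)$ and $\omega=\alpha/2-1/8>0$. The Gagliardo--Nirenberg inequality gives $\|z\|_Y\ls\|z\|_{H^1}^{3/4}\|z\|_{W^{2,6}}^{1/4}$. By \eqref{morrey}, every interval of length $h$ contains a good time at which $D\ls h^{\alpha-1}$.

Let $t'$ and $t''$ be two such times, with $|t'-t''|\ls h$ and $h$ small. By \eqref{key2} and \eqref{ell}, the difference $\Phi(t')-\Phi(t'')$ is $O(h^{\alpha/2})$ in $H^1$ and $O(h^{(\alpha-1)/2})$ in $W^{2,6}$. It is therefore $O(h^\omega)$ in $Y$. Given $t<s=t+h$, choose such times in the intervals $[t,t+2^{-j}h]$ and $[s-2^{-j}h,s]$, $j\ge0$, and sum the two resulting geometric series. We find
\begin{equation}\label{hold}
\|\Phi(s)-\Phi(t)\|_Y\ls|s-t|^\omega,\qquad \sup_t\|\Phi(t)\|_Y\ls1.
\end{equation}

\emph{Step 3: pointwise bound for $D$.}
By \eqref{hold}, multiplication by $\psi$ is uniformly bounded on $V$. Thus \eqref{dS} and \eqref{Pt} give, for $t<r$,
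\begin{equation}\label{df}
\|f_r-f_t\|_{-1}\ls\|\Phi(r)-\Phi(t)\|+\int_t^rM\dd r'.
\end{equation}
Together with \eqref{hold}, this improves \eqref{comp} to $J_r(z)\le(1+c|r-t|^\omega)J_t(z)$. After decreasing $h_0$, \eqref{key2} yields $y_2\le(1+ch^\omega)hy_2'$ on $(0,R_0)$. Therefore
\[
\frac{\mathrm d}{\mathrm dh}\log\frac{y_2(h)}h\ge-ch^{\omega-1},\qquad\text{whence}\qquad \frac{y_2(h)}h\ls\frac{y_2(R_0)}{R_0}\ls s^{\beta-1}.
\]
Letting $h\to0$ at Lebesgue points, we obtain $D(s)\ls s^{\beta-1}$.

\smallskip
\emph{Step 4: the time derivative.}
Let $I=(t_1,t_2)$, let $h$ be small, and let $t\in(t_1,t_2-h)$ be good with $M(t)\le M_0$. Put
\[
\varphi_\ell(t)=\Phi(t+\ell)-\Phi(t),\qquad \bar\mu=\frac1h\int_t^{t+h}\mu\dd r,\qquad \mu^*=\mu(t)-\bar\mu.
\]
Averaging the equation for $\Phi$ and using \eqref{ub}, we see that $\|\bar\mu\|_{H^3}\ls h^{-1}\|\varphi_h\|_{H^1}+M_0^{5/2}$. Since $\|\nabla\bar\mu\|_3\ls M_0^{3/4}\|\bar\mu\|_{H^3}^{1/4}$, we have, for any $\epsilon>0$,
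\begin{equation}\label{mubar}
M_0\|\nabla\bar\mu\|_3\le\epsilon h^{-1}\|\varphi_h\|_{H^1}+c_\epsilon M_0^{5/2}.
\end{equation}
For $r=t+\ell$ with $0<\ell<h$, and $\psi_+=\psi(r)+\psi(t)$,
\[
J_r(\mu(t))-D(t)=\kappa\big(\varphi_\ell\nabla\mu(t),\PP(\psi_+\nabla\mu(t))\big)-2\langle f_r-f_t,\mu(t)\rangle.
\]
Insert $\mu(t)=\bar\mu+\mu^*$ in the first term. The part quadratic in $\mu^*$ is $\ls h^\omega\|\nabla\mu^*\|^2$ by \eqref{hold}. The other parts are $\ls\|\varphi_\ell\|_6M_0\|\nabla\bar\mu\|_3$, because $\PP$ is bounded on $L^2$ and $L^3$. The second term is $\ls M_0\|\varphi_\ell\|+hM_0^2$ by \eqref{df}.

By Jensen's inequality, $h\|\nabla\mu^*\|^2\le\int_t^{t+h}\|\nabla(\mu(r)-\mu(t))\|^2\dd r$. So, for small $h$, the quadratic part is absorbed by the left hand side of \eqref{key2}. Using \eqref{mubar} and renaming $\epsilon$, we are left with
\[
\frac12\|\varphi_h\|_{H^1}^2\le hD(t)-\int_t^{t+h}D\dd r+ch^2M_0^2+\Big(\frac\epsilon h\|\varphi_h\|_{H^1}+c_\epsilon M_0^{5/2}\Big)\int_0^h\|\varphi_\ell\|_{H^1}\dd\ell.
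\]
Integrate over $t\in(t_1,t_2-h)$. The first two terms on the right cancel up to $O(h^2M_0^2)$. Setting $U(h)=\|\varphi_h\|_{L^2(t_1,t_2-h;H^1)}$ and $B(h)=\int_0^hU$, we get
\[
\tfrac12U^2\le ch^2M_0^2+\big(\epsilon U/h+c_\epsilon|I|^{1/2}M_0^{5/2}\big)B.
\]
With $\epsilon$ small and $M_1^2=M_0^2+|I|M_0^5$, Young's inequality gives $B'=U\le B/(2h)+cM_1h$. In other words, $(h^{-1/2}B)'\ls M_1h^{1/2}$. Since $U$ is bounded, $h^{-1/2}B\to0$ as $h\to0$. Hence $B\ls M_1h^2$ and $U\ls M_1h$, which proves \eqref{high} for $\partial_t\Phi$. The bound for $\mu$ follows from $\Delta\mu=\partial_t\Phi+\vu\cdot\nabla\Phi$ and \eqref{ub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Treg}]
Choose a good time $t_0\le\tau$. Under the additional hypothesis on $\Phi_0$, the time $t_0=0$ is good. By \eqref{key2} and \eqref{comp}, $\int_{t_0}^tD\ls t-t_0$. Thus Proposition~\ref{Pmain} applies on $(t_0,T)$ with $\beta=1$. It shows that $M$ is bounded there and that \eqref{high} holds. The remaining assertions follow from \eqref{ell}--\eqref{dc} and $\nabla\Pi=\kappa\mu\nabla\Phi-\vu$.
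\end{proof}

\subsection{The initial layer}

\begin{Lemma}\label{Linit}
Assume \eqref{dataU} and let $a=4/15$. Then
\begin{equation}\label{class}
M(t)\ls t^{-a}\quad\text{a.e.},\qquad t^a\big(\|\partial_t\Phi\|_{H^1}+\|\mu\|_{H^3}\big)\in L^2(0,T).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi=\Phi(t)-\Phi_0$ and $\varkappa\in(0,1)$. Either alternative in \eqref{dataU} gives
\[
\int_\Omega\big(\cF(\Phi(t))-\cF(\Phi_0)\big)\dd x\ge-c\|\varphi\|^\varkappa,
\]
the first one by convexity. Since $(\nabla\Phi_0,\nabla\varphi)=-(\Delta\Phi_0,\varphi)$, it follows that
\[
E(\Phi(t))-E(\Phi_0)\ge\tfrac12\|\varphi\|_{H^1}^2-c\|\varphi\|^\varkappa.
\]
On the other hand, $\langle\partial_t\Phi,\mu\rangle\le c-D/c$. So $y=\int_0^tD+\|\varphi\|_{H^1}^2$ satisfies $y\ls t+\|\varphi\|^\varkappa$. By \eqref{int}, $\|\varphi\|^2\ls t^{1/2}y$. Hence $y\ls t^\beta$ with $\beta=\varkappa/(4-2\varkappa)$.

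Take $\varkappa$ so close to $1$ that $\beta>7/15=1-2a$. Proposition~\ref{Pmain} gives $M^2\ls t^{\beta-1}$, and it bounds the integral in \eqref{high} over $(\tau/2,\tau)$ by $c\tau^{\beta-1}$. Summing over dyadic intervals proves \eqref{class}.
\end{proof}

\section{Uniqueness}\label{U}

Theorem~\ref{Tuniq} is a consequence of the following local statement.

\begin{Proposition}\label{Puniq}
Two weak solutions with the same initial data, both satisfying \eqref{class}, coincide on some interval $[0,T_1]$ with $T_1>0$.
\end{Proposition}

Indeed, under \eqref{dataU}, Lemma~\ref{Linit} allows us to apply the proposition at $t=0$. By weak continuity in time, a weak solution restricted to $(t_0,T)$ is again a weak solution. If $t_0>0$, it satisfies \eqref{class} after a time shift, by Theorem~\ref{Treg}. So an interval on which two solutions coincide cannot end at a positive time smaller than $T$.

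In the rest of this section we prove Proposition~\ref{Puniq}. We assume $T\le1$ and label the solutions by $i=1,2$. Set $\varphi=\Phi_1-\Phi_2$, $m=\cN\varphi$, and
\[
\gamma=1+t^a\sum_{i=1,2}\big(\|\partial_t\Phi_i\|_{H^1}+\|\mu_i\|_{H^3}\big)\in L^2(0,T),\qquad \Xi=\|\varphi\|_{H^1}+\gamma\|\nabla m\|.
\]
By \eqref{darcy} and \eqref{dc}, $\|\vu_i^K\|\ls t^{-a}$ and $\|\vu_i^K\|_{W^{2,6}}\ls t^{-2a}\gamma$. The Gagliardo--Nirenberg inequalities then give
\begin{equation}\label{sup}
\|\mu_i\|_\infty\ls t^{-a}\gamma^{1/4},\qquad \|\vu_i\|_\infty\ls t^{-3a/2}\gamma^{1/2},\qquad \|\nabla\vu_i^K\|_\infty\ls t^{-11a/6}\gamma^{5/6}.
\end{equation}
The last function is integrable, because $11a/6<1/2$.

\subsection{Trajectories}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Fix $d_0>0$ such that $d$ and the normal coordinates are smooth on $\{|d|\le2d_0\}$. For $y\in\partial\Omega$ and small $\ell\ge0$, let $\mathcal R_j(y+\ell\nu)=y-j\ell\nu$. We extend a vector field $\vw$ outside $\Omega$ by
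\[
\EE\vw=\chi\sum_{j=1}^3c_j(\nabla\mathcal R_j)^{-1}\,\vw\circ\mathcal R_j,\qquad (c_1,c_2,c_3)=(-6,16,-9),
\]
where $\chi$ is a cutoff equal to $1$ near $\partial\Omega$. Since $\sum_jc_j(-j)^l=1$ for $l=-1,0,1$, the values and first derivatives match on $\partial\Omega$. Hence $\EE$ is bounded on $L^p$, $W^{1,p}$, $W^{2,p}$ and on log-Lipschitz fields. A change of variables shows that
\[
\|\EE\vw\|_{H^{-1}(\RR^3)}\ls\|\vw\|_{H^1(\Omega)'},\qquad \|\Div\EE\vw\|_{L^\infty(\RR^3)}\ls\|\Div\vw\|_\infty+\|\vw\|_\infty.
\]
By \eqref{sup}, $\EE\vu_i$ is log-Lipschitz and has bounded divergence, with bounds integrable in time. It generates a flow $X_i(t,\xi)$ of homeomorphisms of $\RR^3$, whose Jacobians are bounded above and below. Put
\[
d_i(t,\xi)=\min_{0\le s\le t}d(X_i(s,\xi)).
\]

\begin{Lemma}\label{Lrep}
For every $t$ and every bounded Borel function $\zeta$,
\[
(P_i(t),\zeta)=\int_\Omega\vartheta_i(t,\xi)P_0(\xi)\exp\Big(\int_0^tG_i(s,X_i(s,\xi))\dd s\Big)\zeta(X_i(t,\xi))\dd\xi,
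\]
where $0\le\vartheta_i\le1$, with $\vartheta_i=1$ if $d_i>0$ and $\vartheta_i=0$ if $d_i<0$.
\end{Lemma}

\begin{proof}
Drop the index and extend $P$, $P_0$ and $G$ by zero. By \eqref{wf},
\[
\partial_tP+\Div(P\,\EE\vu)-GP=-\varsigma\qquad\text{in }(0,T)\times\RR^3,
\]
where $\varsigma\ge0$ is a measure carried by $(0,T)\times\partial\Omega$. Test functions concentrating at the boundary show that $\varsigma\ls|\vu|\dd S\dd t$. So the mollification $P^\epsilon$ of $P$ in $x$ is absolutely continuous in time. It solves the same equation, with $\varsigma$ mollified, up to an error that tends to zero in $L^1((0,T)\times\RR^3)$. This is the commutator lemma of \cite{dl}, which applies since $\EE\vu\in L^1(0,T;W^{1,6})$. The mollified $\varsigma$ is nonnegative and vanishes where $|d|>\epsilon$.

Integrate along trajectories and let $\epsilon\to0$. For $s<t$ we find that
\[
p(t,\xi)=P(t,X(t,\xi))\exp\int_0^t(\Div\EE\vu-G)(r,X(r,\xi))\dd r
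\]
satisfies $p(t,\xi)\le p(s,\xi)$ for a.e.\ $\xi$. Equality holds for a.e.\ $\xi$ whose trajectory stays in $\Omega$ during $[s,t]$. Thus $0\le p(t)\le P_0$, with $p(t)=P_0$ where the minimal distance is positive. Where it is negative, the trajectory is outside $\overline\Omega$ at some rational time $s<t$, and $p(t)\le p(s)=0$. The change of variables $x=X(t,\xi)$ concludes the proof.
\end{proof}

We compare both flows with a Lipschitz one. Let $0<\eta<e^{-1}$ and $\Lambda=\log(1/\eta)$. Let $\vv$ be the mollification of $\EE\vu_1$ at scale $\eta$, and let $Z(t)=Z(t,\cdot)$ be its flow. There is $\Gamma\in L^1(0,T)$, with $\Gamma\ge1$ and independent of $\eta$, such that the function $\theta(t)=\Lambda\int_0^t\Gamma$ satisfies
\begin{gather*}
|\vv|+|\Div\vv|\le\Gamma,\qquad |\nabla\vv|\le\theta',\qquad |\vv-\EE\vu_1|\le\theta'\eta,\\
|\EE\vu_i(x)-\EE\vu_i(x')|\le\theta'(|x-x'|+\eta).
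\end{gather*}
In particular, the Jacobian of $Z$ is bounded above and below. Let
\[
g(t,\xi)=\max_{s\le t}\sum_{i=1,2}|X_i(s,\xi)-Z(s,\xi)|.
\]
Subtracting the differential equations for $X_i$ and $Z$, we get
\begin{equation}\label{gineq}
g(t,\xi)\ls\int_0^t\Big(\theta'(s)(g(s,\xi)+\eta)+|\EE\delta\vu^S(s,Z(s,\xi))|\Big)\dd s+g^K(t,\xi),
\end{equation}
where
\[
g^K(t,\xi)=\max_{s\le t}\Big|\int_0^s\EE\delta\vu^K(r,Z(r,\xi))\dd r\Big|.
\]

\subsection{The distance between the solutions}

Let $\fM$ be the set of positive measures $\sigma$ on $\RR^3$ such that $\sigma(\RR^3)\le1$ and $\sigma(B_\rho)\le\rho^2$ for every ball $B_\rho$ of radius $\rho$. For a Borel function $f$, extended by zero if necessary, set
\[
\|f\|_*=\sup_{\sigma\in\fM}\int|f|\dd\sigma.
\]
This norm controls the $L^1$ norm on bounded sets. If an injective map has an $l$-Lipschitz inverse, $l\ge1$, it pushes $\fM$ into $4l^2\fM$. In particular $\|\EE\vw\|_*\ls\|\vw\|_*$, and
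\begin{equation}\label{push}
\big(Z(s)\circ Z(t)^{-1}\big)_\#\sigma\in4e^{2(\theta(t)-\theta(s))}\fM\qquad\text{for }\sigma\in\fM,\ s\le t.
\end{equation}
Let $f=\sum_{k\ge0}f_k$ be the Littlewood--Paley decomposition on $\RR^3$. We have $f_k=\varrho_k*f_k$ for Schwartz kernels $\varrho_k$ of scale $2^{-k}$, and $|\varrho_k|*\sigma\ls2^k$ for $\sigma\in\fM$. By Jensen's inequality, for integer $s$ and $1<p<\infty$,
\begin{equation}\label{LP}
\|f_k\|_{L^p(\sigma)}\ls2^{k/p}\|f_k\|_{L^p(\RR^3)}\ls2^{k(1/p-s)}\|f\|_{W^{s,p}(\RR^3)}.
\end{equation}
Summation in $k$ gives $\|\vw\|_*\ls\|\vw\|_{W^{1,6/5}(\Omega)}$ for $\vw$ continuous on $\overline\Omega$.

Let $\mathcal A(t)$ be the set of $\xi\in\Omega$ for which $d_1(t,\xi)$ and $d_2(t,\xi)$ are both positive. Let $\mathcal L(t)$ be the set of $\xi\in\Omega$ for which they are neither both positive nor both negative. Define
\begin{align*}
q_0(t)&=\eta+\|g(t,\cdot)\circ Z(t)^{-1}\|_*,\\
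q(t)&=q_0(t)+|\mathcal L(t)|+\int_0^t\!\!\int_{\mathcal A(s)}|G_1(s,X_1)-G_2(s,X_2)|\dd\xi\dd s.
\end{align*}
These functions are bounded. Finally, with $b=9/20$ and a parameter $L\ge3$, put
\[
\hat q_0=\sup_{t\le T}e^{-L\theta}q_0,\qquad \hat q=\sup_{t\le T}e^{-L\theta}q,\qquad \hat\Xi^2=\int_0^Tt^{-2b}e^{-2L\theta}\,\Xi^2\dd t.
\]
The constants below do not depend on $\eta$ or $L$, and they remain valid when $T$ is decreased.

\subsection{Estimates for $P$ and $n$}

\begin{Lemma}\label{LS}
For every $t$ and every $\zeta\in W^{1,\infty}(\Omega)$,
\begin{gather}
|(\delta P,\zeta)|\ls q\|\zeta\|_{W^{1,\infty}},\qquad \|\delta n\|_{6/5}\ls q+\|\varphi\|,\qquad |(\delta S,\zeta)|\ls(q+\|\varphi\|)\|\zeta\|_{W^{1,\infty}},\label{weakP}\\
\|\delta\vu^S\|_*\ls\Lambda q+\|\varphi\|.\label{uS}
\end{gather}
\end{Lemma}

\begin{proof}
Lemma~\ref{Lrep} gives
\begin{equation}\label{base}
|(\delta P,\zeta)|\ls\int_{\mathcal A(t)}|\zeta(X_1)-\zeta(X_2)|\dd\xi+q\|\zeta\|_\infty.
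\end{equation}
Since $|X_1-X_2|\le g$, the first bound in \eqref{weakP} follows. Next, let $z\in V$ solve $-\Delta z+(P_1+\cV(\Phi_1))z=f$ with $f\in L^6$, so that $\|z\|_{W^{1,\infty}}\ls\|f\|_6$. Testing the first line of \eqref{dn} by $z$ gives the second bound. The third follows from the second line of \eqref{dn}.

We turn to \eqref{uS}. The part $P_2\delta n-\lambda_3\varphi$ of $\delta S$ produces a continuous velocity whose $W^{1,6/5}$ norm is $\ls q+\|\varphi\|$. It remains to treat $\nabla\cN((n_1+\lambda_3)\delta P)$. The Green function of $\Omega$ satisfies (see \cite{gw})
\[
|\nabla_x\mathcal G|\ls|x-y|^{-2},\qquad |\nabla_x\nabla_y\mathcal G|\ls|x-y|^{-3}.
\]
Cut $\nabla_x\mathcal G$ off smoothly at $|x-y|\sim\eta$. The near part contributes $O(\eta)$ pointwise. The far part $\mathcal K$ obeys the same two bounds with $|x-y|+\eta$ in place of $|x-y|$.

Given $\sigma\in\fM$, we must therefore estimate $(\delta P,\zeta)$ for
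\[
\zeta(y)=(n_1(y)+\lambda_3)\int_{\overline\Omega}\mathcal K(x,y)\cdot\mathbf e(x)\dd\sigma(x),
\]
where $\mathbf e$ is a Borel field with $|\mathbf e|\le1$. Put $\mathfrak h(y)=\Lambda+\int(|x-y|+\eta)^{-3}\dd\sigma(x)$. Then
\begin{equation}\label{zeta}
|\zeta|\ls\Lambda,\qquad |\zeta(y)-\zeta(y')|\ls|y-y'|\big(\mathfrak h(y)+\mathfrak h(y')\big),\qquad \int_{B_\rho\cap\Omega}\mathfrak h\dd y\ls\Lambda\rho^2.
\end{equation}
The first inequality follows by summing over dyadic shells. For the second, apply the mean value theorem to $\mathcal K(x,\cdot)$ if $|y-y'|$ is a small fraction of $|x-y|+\eta$, and the bound on $|\mathcal K|$ otherwise. For the third, the points $x\in B_{2\rho}$ contribute $\ls\Lambda\sigma(B_{2\rho})$, and the others contribute $\ls\rho^3\cdot\rho^{-1}$.

By \eqref{zeta}, the integral in \eqref{base} is at most
\[
c\sum_{i=1,2}\int g\dd\sigma_i,\qquad \mathrm d\sigma_i=\min\{\Lambda/g,\ \mathfrak h(X_i)\}\,\mathbf 1_{\mathcal A(t)}\dd\xi.
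\]
We claim that $Z(t)_\#\sigma_i\in c\Lambda\fM$. Its total mass is $\ls\Lambda$. Consider the points $\xi$ with $Z(t,\xi)\in B_\rho$. Those with $g\le\rho$ have $X_i\in B_{2\rho}$, so they contribute $\ls\Lambda\rho^2$ by \eqref{zeta}. Those with $g>\rho$ contribute $\ls\Lambda\rho^{-1}|B_\rho|$. This proves the claim. Hence $\int g\dd\sigma_i\ls\Lambda q_0$, and \eqref{uS} follows.
\end{proof}

\begin{Lemma}\label{Llost}
We have $\hat q\ls\hat q_0+T^{1-a}\hat q+\hat\Xi$.
\end{Lemma}

\begin{proof}
The function $G_i(s,\cdot)$ has Lipschitz constant $\ls s^{-a}$. By \eqref{weakP}, the last term in the definition of $q$ is therefore $\ls\int_0^t(s^{-a}q+\|\varphi\|)\dd s$. It remains to show that $|\mathcal L(t)|\ls e^{L\theta(t)}\hat q_0$.

Divide $[0,t]$ by points $t=t_0>t_1>\cdots$ into intervals $I_j=[t_{j+1},t_j]$. On each of them $\theta$ increases by a small constant $\epsilon_0$ depending only on $\Omega$, and on the last one by at most $\epsilon_0$. If $\xi\in\mathcal L(t)$, one of the two trajectories satisfies $d\le0$ at some time $s\le t$, while the other satisfies $d\ge0$ throughout $[0,t]$. If $s\in I_j$, it follows that
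\[
\Big|\min_{r\in I_j}d(Z(r,\xi))\Big|\le g(t_j,\xi).
\]
In the variable $x=Z(t_j,\xi)$, which ranges in a fixed ball, this reads $|F(x)|\le\tilde g(x)$, where
\[
F=\min_{r\in I_j}d\circ Z(r)\circ Z(t_j)^{-1},\qquad \tilde g=g(t_j,\cdot)\circ Z(t_j)^{-1}.
\]
For $r\in I_j$, the map $Z(r)\circ Z(t_j)^{-1}$ is within $c\epsilon_0$ of the identity in $C^1$. So, for small $\epsilon_0$, we have $|F|\ge d_0/2$ where $|d|\ge d_0$. In that region the set $\{|F|\le\tilde g\}$ has measure $\ls\|\tilde g\|_*$, by Chebyshev's inequality.

On each normal segment $\{y-\ell\nu(y):|\ell|\le d_0\}$, the function $F$ increases in $\ell$ with slope at least $1/2$. Thus $\{|F|\le\tilde g\}$ meets the segment in a set of length at most $4\max_\ell\tilde g(y-\ell\nu)$. Let $\ell(y)$ be the smallest maximizer. The map $y\mapsto y-\ell(y)\nu(y)$ pushes the surface measure of $\partial\Omega$ into $c\fM$, because the projection onto $\partial\Omega$ is Lipschitz. Hence the part of $\{|F|\le\tilde g\}$ in $\{|d|\le d_0\}$ also has measure $\ls\|\tilde g\|_*$. Summing over $j$,
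\[
|\mathcal L(t)|\ls\sum_jq_0(t_j)\le\hat q_0\,e^{L\theta(t)}\sum_{j\ge0}e^{-Lj\epsilon_0}\ls\hat q_0\,e^{L\theta(t)}.\qedhere
\]
\end{proof}

\subsection{Estimates for the Cahn--Hilliard equation}\label{SCH}

We first show that
\begin{equation}\label{uK}
\|\delta\vu^K\|_{H^1(\Omega)'}\ls t^{-a}\,\Xi.
\end{equation}
Let $\vw\in H^1(\Omega)$ and $\mathbf U=\PP\vw$. Since $\mu\nabla\Phi=-\Delta\Phi\nabla\Phi+\nabla\cF(\Phi)$, integration by parts gives
\[
\kappa^{-1}(\delta\vu^K,\vw)=\big(\nabla\varphi,\nabla(\mathbf U\cdot\nabla\Phi_1)\big)-(\Delta\Phi_2\nabla\varphi,\mathbf U)+\int_{\partial\Omega}\delta\cF(\Phi)\,\mathbf U\cdot\nu\dd S.
\]
The first two terms are $\ls t^{-a}\|\nabla\varphi\|\|\vw\|_{H^1}$ by \eqref{ell} and \eqref{mult}. By convexity, \eqref{ell} and \eqref{sup}, we have $|\delta\cF(\Phi)|\ls t^{-a}\gamma^{1/4}|\varphi|$ on $\overline\Omega$. The trace inequality and \eqref{int} give $\|\varphi\|_{L^2(\partial\Omega)}\ls\|\nabla m\|^{1/4}\|\varphi\|_{H^1}^{3/4}$. This proves \eqref{uK}.

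The difference of the equations for $\Phi_1$ and $\Phi_2$ is
\begin{equation}\label{diff}
\partial_t\varphi+j_1+j_2=\Delta\delta\mu,\qquad j_1=\delta\vu^K\cdot\nabla\Phi_1+\vu_2\cdot\nabla\varphi,\qquad j_2=\delta\vu^S\cdot\nabla\Phi_1.
\end{equation}
For $z\in W^{1,6}_0(\Omega)$ we have $(j_2,z)=(\delta S,\cN\Div(z\nabla\Phi_1))$, and
\[
\|\cN\Div(z\nabla\Phi_1)\|_{W^{1,\infty}}\ls t^{-a}\|z\|_{W^{1,6}}.
\]
Hence \eqref{mult}, \eqref{ub}, \eqref{uK} and \eqref{weakP} yield
\begin{equation}\label{j}
\|j_1\|_{-1}\ls t^{-7a/4}\,\Xi,\qquad \|j_2\|_{W^{-1,6/5}}\ls t^{-a}(q+\|\varphi\|).
\end{equation}
Test \eqref{diff} by $m$ and write $y=\|\nabla m\|^2$. Monotonicity gives $(\delta\mu,\varphi)\ge\|\nabla\varphi\|^2-c\|\varphi\|^2$. Moreover, $\|m\|_{W^{1,6}}\ls\|\varphi\|\ls y^{1/4}\|\varphi\|_{H^1}^{1/2}$. Therefore
\[
\tfrac12y'+\|\varphi\|_{H^1}^2\ls t^{-7a/4}\,\Xi\,y^{1/2}+t^{-a}\|\varphi\|^2+t^{-a}q\|\varphi\|.
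\]
The last term is $\ls t^{1/4-a}q\,(y/t+\|\varphi\|_{H^1}^2)^{1/2}$. By Young's inequality,
\begin{equation}\label{gron}
y'+\|\varphi\|_{H^1}^2\le\Big(\frac{2b}t+c\,t^{-7a/2}+c\,\gamma^2\Big)y+c\,t^{1/2-2a}q^2.
\end{equation}
Here $7a/2=14/15$ and $1/2-2a-2b=-14/15$. Also $y\ls t$, so $t^{-2b}y\to0$ as $t\to0$. Multiply \eqref{gron} by $t^{-2b}e^{-2L\theta}$ and apply Gr\"onwall's lemma. This bounds both $\sup_t t^{-2b}e^{-2L\theta}y$ and $\int_0^Tt^{-2b}e^{-2L\theta}\|\varphi\|_{H^1}^2\dd t$ by $cT^{1/15}\hat q^2$. Since $\gamma\in L^2$, we conclude that
\begin{equation}\label{Xi}
\hat\Xi\ls T^{1/30}\hat q.
\end{equation}

\subsection{The displacement due to the Korteweg force}

\begin{Lemma}\label{LK}
For every $t$, $\ \|g^K(t,\cdot)\circ Z(t)^{-1}\|_*\ls e^{L\theta(t)}\big(\hat\Xi+T^{1-2a}\hat q\big)$.
\end{Lemma}

\begin{proof}
By \eqref{diff}, $\delta\mu=-\partial_tm-\cN(j_1+j_2)$. Insert this in $\delta\vu^K=\kappa\PP(\delta\mu\nabla\Phi_1+\mu_2\nabla\varphi)$. Since $\PP$ annihilates $\nabla(m\,\partial_t\Phi_1)$ and $\nabla(\mu_2\varphi)$, we get $\delta\vu^K=\partial_t\mathbf W+\mathbf R$ with
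\[
\mathbf W=-\kappa\PP(m\nabla\Phi_1),\qquad \mathbf R=-\kappa\PP\big(\partial_t\Phi_1\nabla m+\cN(j_1+j_2)\nabla\Phi_1+\varphi\nabla\mu_2\big).
\]
Note that $\|\mathbf W\|\ls\|\nabla m\|\to0$ as $t\to0$. From \eqref{dc}, \eqref{j} and the Sobolev embeddings,
\[
\|\mathbf W\|_{W^{2,6}}\ls t^{-a}\,\Xi,\qquad \|\mathbf R\|_{W^{1,6/5}}\ls\big(t^{-a}\gamma+t^{-11a/4}\big)\Xi+t^{-2a}q.
\]
By \eqref{sup} and \eqref{uK}, it follows that
\begin{align}
\|\mathbf R\|_{W^{1,6/5}}+\|\vv\|_\infty\|\mathbf W\|_{W^{2,6}}&\ls\gamma_1\,t^{-b}\,\Xi+t^{-2a}q,\label{RW1}\\
\|\mathbf W\|_{W^{2,6}}\|\delta\vu^K\|_{H^1(\Omega)'}&\ls t^{-2b}\,\Xi^2.\label{RW2}
\end{align}
Here $\gamma_1=\gamma+t^{b-11a/4}+t^{b-5a/2}\gamma^{1/2}$. It belongs to $L^2(0,T)$, because $b-11a/4=-17/60>-1/2$ and $b-5a/2=-13/60>-1/4$.

Let $\vw_k$, $\mathbf W_k$, $\mathbf R_k$ be the Littlewood--Paley pieces of $\EE\delta\vu^K$, $\EE\mathbf W$, $\EE\mathbf R$, and evaluate them along $(r,Z(r,\xi))$. For $s\le t$,
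\[
\mathbf B_k(s):=\int_0^s\vw_k\dd r=\mathbf W_k(s)+\int_0^s(\mathbf R_k-\vv\cdot\nabla\mathbf W_k)\dd r.
\]
With $I_k=\int_0^t(|\mathbf R_k|+|\vv||\nabla\mathbf W_k|)\dd r$, we thus have $(|\mathbf B_k|-I_k)_+\le|\mathbf W_k|$. Hence the derivative of $(|\mathbf B_k|-I_k)_+^2$ in $s$ is at most $2|\mathbf W_k||\vw_k|$. Since $\EE\delta\vu^K\in L^1(0,T;C_c(\RR^3))$, we can sum over $k$ and obtain
\begin{equation}\label{gK}
g^K(t,\xi)\le\sum_{k\ge0}\Big[I_k+\Big(2\int_0^t|\mathbf W_k||\vw_k|\dd r\Big)^{1/2}\Big].
\end{equation}
For $\sigma'\in\fM$, estimate \eqref{LP} gives
\begin{gather*}
\|\mathbf R_k\|_{L^1(\sigma')}\ls2^{-k/6}\|\mathbf R\|_{W^{1,6/5}},\qquad \|\nabla\mathbf W_k\|_{L^1(\sigma')}\ls2^{-5k/6}\|\mathbf W\|_{W^{2,6}},\\
\int|\mathbf W_k||\vw_k|\dd\sigma'\le\|\mathbf W_k\|_{L^6(\sigma')}\|\vw_k\|_{L^2(\sigma')}\ls2^{-11k/6}\,2^{3k/2}\|\mathbf W\|_{W^{2,6}}\|\delta\vu^K\|_{H^1(\Omega)'}.
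\end{gather*}
Each right hand side decays geometrically in $k$. Integrate \eqref{gK} with respect to $(Z(t)^{-1})_\#\sigma$, where $\sigma\in\fM$, using Jensen's inequality for the square root. By \eqref{push}, \eqref{RW1} and \eqref{RW2}, the result is at most
\[
c\int_0^te^{2(\theta(t)-\theta(r))}\big(\gamma_1r^{-b}\,\Xi+r^{-2a}q\big)\dd r+c\Big(\int_0^te^{2(\theta(t)-\theta(r))}r^{-2b}\,\Xi^2\dd r\Big)^{1/2}.
\]
Since $L\ge3$ and $\gamma_1\in L^2$, the lemma follows.
\end{proof}

\subsection{Conclusion}

Integrate \eqref{gineq} with respect to $(Z(t)^{-1})_\#\sigma$, where $\sigma\in\fM$. Using \eqref{push}, \eqref{uS}, Lemma~\ref{LK} and $\Lambda\le\theta'$, we get
\[
q_0(t)\ls\eta+\int_0^te^{2(\theta(t)-\theta(s))}\big(\theta'q+\|\varphi\|\big)\dd s+e^{L\theta(t)}\big(\hat\Xi+T^{1-2a}\hat q\big).
\]
Now
\[
\int_0^te^{2(\theta(t)-\theta(s))}\theta'(s)e^{L\theta(s)}\dd s\le\frac{e^{L\theta(t)}}{L-2}.
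\]
Combining these inequalities with Lemma~\ref{Llost} and \eqref{Xi}, we arrive at
\[
\hat q\le c\eta+c\Big(\frac1{L-2}+T^{1/30}\Big)\hat q.
\]
Fix $L$ large and then $T=T_1$ small, independently of $\eta$, so that the last term is absorbed and $L\int_0^{T_1}\Gamma\le1/2$. Then $\hat q+\hat\Xi\ls\eta$, and $e^{L\theta}\le\eta^{-1/2}$ on $[0,T_1]$. Consequently
\[
\sup_{t\le T_1}q(t)+\|\varphi\|_{L^2(0,T_1;H^1)}\ls\eta^{1/2}.
\]
Letting $\eta\to0$ and recalling \eqref{weakP}, we obtain $\varphi=0$ and $\delta P=0$ on $[0,T_1]$. The other unknowns are determined by $\Phi$ and $P$. This proves Proposition~\ref{Puniq}, and hence Theorem~\ref{Tuniq}. \qed

\section{The Cahn--Hilliard--Hele--Shaw system}\label{HS}

We finally remove the cell species and impose no-flux conditions:
\begin{equation}\label{hs}
\begin{gathered}
\partial_t\Phi+\vu\cdot\nabla\Phi=\Delta\mu,\qquad \mu=-\Delta\Phi+\cF'(\Phi),\\
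\vu=-\nabla\Pi+\kappa\mu\nabla\Phi,\qquad \Div\vu=0,\\
\vu\cdot\nu=\nabla\mu\cdot\nu=\nabla\Phi\cdot\nu=0\quad\text{on }\partial\Omega.
\end{gathered}
\end{equation}
Let $\cF$ be as in Subsection~\ref{ass}, and let $\Phi_0$ satisfy \eqref{data} and have mean value in $(0,1)$. A weak solution satisfies \eqref{hs} in the usual variational sense, with $0\le\Phi\le1$ and
\begin{gather*}
\Phi\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;H^1(\Omega)'),\\
\mu\in L^2(0,T;H^1(\Omega)),\qquad \vu\in L^2((0,T)\times\Omega).
\end{gather*}
The usual normalization has an order parameter $2\Phi-1\in[-1,1]$ and unit coefficients, and it corresponds to $\kappa=4$. In that case, for the Flory--Huggins potential, global weak solutions exist for all such data \cite{ggw}.

\begin{Theorem}\label{Ths}
Let $0<\kappa<21$. Every weak solution of \eqref{hs} satisfies \eqref{strong} for all $\tau>0$, with $\Pi$ normalized to have zero mean. One can take $\tau=0$ if $\Phi_0\in H^2(\Omega)$, $\nabla\Phi_0\cdot\nu=0$ and $-\Delta\Phi_0+\cF'(\Phi_0)\in H^1(\Omega)$. Under \eqref{dataU} the weak solution is unique.
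\end{Theorem}

\begin{proof}
In Section~\ref{B}, let $V$ be the space of $H^1$ functions with zero mean, $\cN$ the inverse Neumann Laplacian, and $\PP$ the Leray projection. Set $S=0$ and $f_t=0$. A good time is now one at which $\Phi\in H^2(\Omega)$, $\nabla\Phi\cdot\nu=0$ and $\mu\in H^1(\Omega)$. The mean $\overline\Phi$ is conserved, so we consider $E$ on the corresponding affine space. The forms $A_t$ and $J_t$ depend only on the gradients of their arguments.

The only new ingredient is the standard inequality (cf.\ \cite{mz})
\[
\|\cC'(\Phi)\|_1\ls1+(\cC'(\Phi),\Phi-\overline\Phi).
\]
After testing the equation for $\mu$ by $\Phi-\overline\Phi$, it gives $\|\mu\|_{H^1}\ls M$. Therefore \eqref{ell}--\eqref{ub} hold. So does \eqref{dc}, for all $z\in H^3(\Omega)$, by the version of the div--curl estimate in \cite{as} for fields with zero normal trace. The proofs of Lemma~\ref{Lkey}, Proposition~\ref{Pmain}, Theorem~\ref{Treg} and Lemma~\ref{Linit} are then unchanged.

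For uniqueness only Subsection~\ref{SCH} is needed. The boundary integral in the proof of \eqref{uK} vanishes, and $j_2=0$. Thus \eqref{gron} holds on $(0,\min(1,T))$ with $q=0$, and it gives $\varphi=0$ there. Restarting at positive times, as in Section~\ref{U}, completes the proof.
\end{proof}

\end{document}
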